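# A short proof of the Lederman–Steinerberger stability estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\in H^1(-1,1)$ satisfy $\|f'\|\le n\|f\|$, where $n$ is a positive integer. We prove that $\|\hat f\|_{L^2(-1,1)}\ge(4n)^{-n}\|f\|$ by pairing $f$ with one explicit band-limited function. This gives the stability theorem of Lederman and Steinerberger for the truncated Fourier transform, with explicit constants and the optimal leading exponent. The proof uses no prolate functions, eigenvalue asymptotics or analytic continuation. Its one elementary lemma also yields their two theorems on the Laplace transform.

## 1. Introduction

Let $I=(-1,1)$. All norms are $L^2$ norms, taken over the interval on which the function is given unless a subscript says otherwise. Polynomials are regarded as functions on $I$. We write $\hat f(\xi)=\int f(x)e^{ix\xi}\,dx$, extending $f\in L^2(I)$ by zero. For $0<a<b<\infty$, the truncated Laplace transform $\mathcal L:L^2(a,b)\to L^2(0,\infty)$ and its adjoint are the bounded operators

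$$\mathcal Lf(s)=\int_a^b e^{-st}f(t)\,dt,\qquad \mathcal L^*f(t)=\int_0^\infty e^{-st}f(s)\,ds .$$

Lederman and Steinerberger [1, Theorems 3, 1 and 2] proved the following for real-valued $f$ with $\|f\|=1$:

$$\|\hat f\|_I^2\ \ge\ c_1\big(c_2\|f'\|\big)^{-c_2\|f'\|},\qquad f\in H^1(I);\tag{1}$$

$$\|\mathcal Lf\|\ \ge\ c_1e^{-c_2\|f'\|},\qquad f\in H^1(a,b);\tag{2}$$

$$\|\mathcal L^*f\|\ \ge\ c_1e^{-c_2(\|xf''\|+\|xf'\|+\|xf\|+1)},\qquad f\in H^2(0,\infty).\tag{3}$$

The positive constants are absolute in (1), their main result, and depend on $a,b$ in (2) and (3). Each estimate is sharp, in the sense that it fails on an infinite orthonormal sequence if $c_2$ is too small.

### Previous proofs

The proof in [1] follows the method of Alaifari, Pierce and Steinerberger [2]. It needs a differential operator commuting with the integral operator, supplied by Slepian and Pollak [3] and by Bertero and Grünbaum [4]. It also needs lower bounds for the singular values, which for (1) come from Widom's asymptotics [5]. Functions with and without a sign change are treated separately in (1) and (2).

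Later work on this stability problem uses quantitative analytic continuation.

- García-Ferrero and Rüland [6] combine it with Talenti's estimate for the moment problem [7] to obtain logarithmic stability for Fourier–Laplace transforms.
- Isaev and Novikov [8] extrapolate $\hat f$ by a truncated Chebyshev series, whose coefficients they bound by shifting a contour.
- Karamehmedović, Carøe and Triki [9] use harmonic measure and a Gagliardo–Nirenberg inequality to obtain explicit constants for $f\in H^1_0(I)$.

One can reach (1) by extrapolation, for instance from [8, Lemma 2.1]. Besides proving that lemma, one must bound the high-frequency tail of $\hat f$, balance a truncation error against an amplification factor, and pass from $L^\infty$ to $L^2$ data.

### What is new

We give a direct proof of (1) that needs none of these steps and no spectral information about the transform. It proves the following stronger statement. From now on, functions may be complex-valued.

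**Theorem A.** *Let $n\ge1$ be an integer. If $f\in H^1(I)$ and $\|f'\|\le n\|f\|$, then*

$$\|\hat f\|_I\ \ge\ (4n)^{-n}\,\|f\| .$$

This implies (1) with $c_1=1/24$ and $c_2=8$. Indeed, let $\|f\|=1$ and $N=\|f'\|$. If $N\le1$, take $n=1$ and use $t^{-t}\le e^{1/e}<3/2$ for $t\ge0$. If $N>1$, take $n=\lceil N\rceil\le2N$, so that $(4n)^{2n}\le(8N)^{8N}$.

For the Laplace transform, put

$$\gamma=\sqrt{ab},\qquad r=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad \rho=\min\Big(r,\frac1{16}\Big),\qquad K=\frac{r(b+\gamma)^2}{2\gamma}.$$

**Theorem B.** *Let $n\ge1$ be an integer and let $\|f\|=1$.*

*(i) If $f\in H^1(a,b)$ and $K(\|f'\|+\gamma^{-1})\le n$, then $\|\mathcal Lf\|\ge(r/8)^n$.*

*(ii) If $f\in H^2(0,\infty)$ and $3\gamma^{-1}\|xf''\|+\gamma\|xf\|\le n$, then $\|\mathcal L^*f\|\ge(\rho/16)^n$.*

Taking the least admissible $n$ gives (2) and (3). Estimate (3) is trivial when one of its weighted norms is infinite.

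We also recover sharpness from explicit examples, and we determine the leading constant in the Fourier case, which [1] leaves unspecified.

**Theorem C.** *Let $\sigma(N)=\inf\{\|\hat f\|_I: f\in H^1(I),\ \|f\|=1,\ \|f'\|\le N\}$. Then*

$$\log\sigma(N)=-N\log N+O(N)\qquad(N\to\infty).$$

*For every $c_2>2$, estimate (1) holds with some $c_1>0$. For $0<c_2<2$ and any $c_1>0$, it fails on an infinite orthonormal sequence of real functions. Estimates (2) and (3) fail in the same way when $c_2$ is sufficiently small.*

The ingredients have precedents. The lemma below is a form of the Legendre argument used for the moment problem in [6, 7]. Its first part is also analogous to the principle "low oscillation implies low frequency" of [1, 2]. Multiplying a polynomial by a power of the sinc function is a known construction of superoscillations, found in Chremmos and Fikioris [10] and in Mansuripur and Jakobsen [11]. Our observation is that such a product, used as a test function, proves (1) outright.

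## 2. The Fourier transform

This section contains the whole proof of Theorem A. We use three textbook facts about the Legendre polynomials $P_0=1,\ P_1=x,\dots$ [12, Chapter IV]. The functions $e_k=\sqrt{k+1/2}\,P_k$ form an orthonormal basis of $L^2(I)$, and

$$-\big((1-x^2)P_k'\big)'=k(k+1)P_k,\qquad (k+1)P_{k+1}=(2k+1)xP_k-kP_{k-1}.$$

**Lemma.** *Let $n\ge1$ be an integer.*

*(a) Let $f\in H^1(I)$ with $\|f\|=1$ and $\|f'\|\le n$. Its orthogonal projection $p$ onto the polynomials of degree less than $n$ satisfies $\|p\|\ge1/\sqrt{2n}$.*

*(b) Every polynomial $p=\sum_{j<n}p_jx^j$ satisfies $\sum_j|p_j|\le4^n\|p\|/\sqrt2$.*

*Proof.* (a) Integration by parts gives $\int_I(1-x^2)u'e_k'=k(k+1)\langle u,e_k\rangle$ for every $u\in H^1(I)$. In particular, the functions $e_k'/\sqrt{k(k+1)}$, $k\ge1$, are orthonormal for the weight $1-x^2$. Bessel's inequality gives

$$n^2\ge\int_I(1-x^2)|f'|^2\ge\sum_k k(k+1)|\langle f,e_k\rangle|^2\ge n(n+1)\big(1-\|p\|^2\big).$$

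Hence $\|p\|^2\ge1/(n+1)\ge1/(2n)$.

(b) By the recurrence and induction, the absolute values of the coefficients of $P_k$ sum to at most $3^k$. So Cauchy–Schwarz gives

$$\sum_j|p_j|\le3^{n-1}\sum_{k<n}\sqrt{k+\tfrac12}\,|\langle p,e_k\rangle|\le\frac{n3^{n-1}}{\sqrt2}\|p\|\le\frac{(3+1)^n}{\sqrt2}\|p\|.\qquad\square$$

**Proof of Theorem A.** Assume $\|f\|=1$ and take $p$ from part (a) of the lemma. With $\operatorname{sinc}t=(\sin t)/t$, define on $\mathbb R$

$$\varphi(x)=\operatorname{sinc}^n(x/n),\qquad g=p\,\varphi .$$

*The function $g$ correlates with $f$.* On $I$ we have $1\ge\varphi\ge\big(1-\frac1{6n^2}\big)^n\ge1-\frac1{6n}$. Since $\langle f,p\rangle=\|p\|^2$ and $\frac1{\sqrt2}-\frac16>\frac12$, part (a) gives

$$|\langle f,g\rangle|\ \ge\ \|p\|^2-\frac{\|p\|}{6n}\ \ge\ \frac{\|p\|}{2\sqrt n}.\tag{4}$$

*The function $g$ is band-limited and not too large.* For $0\le j<n$,

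$$x^j\varphi(x)=\big(n\sin(x/n)\big)^j\operatorname{sinc}^{\,n-j}(x/n).$$

Each of the $n$ factors on the right is the Fourier transform of a finite complex measure on $[-1/n,1/n]$. So the product has spectrum in $[-1,1]$. Its modulus is at most $n^{n-1}|\operatorname{sinc}(x/n)|$, and $\int_{\mathbb R}\operatorname{sinc}^2(x/n)\,dx=\pi n$. Therefore $\hat g$ is supported in $[-1,1]$, and part (b) gives

$$\|g\|_{\mathbb R}\ \le\ \frac{4^n\|p\|}{\sqrt2}\,n^{n-1}\sqrt{\pi n}\ =\ \sqrt{2\pi}\,(4n)^n\frac{\|p\|}{2\sqrt n}.\tag{5}$$

By Plancherel's theorem and Cauchy–Schwarz,

$$|\langle f,g\rangle|=\frac1{2\pi}\Big|\int_I\hat f\,\overline{\hat g}\Big|\le\frac{\|\hat f\|_I\,\|g\|_{\mathbb R}}{\sqrt{2\pi}}.$$

Inserting (4) and (5) gives $1\le(4n)^n\|\hat f\|_I$. $\square$

**Remark.** For $0<B\le1$, the same proof with $\varphi(x)=\operatorname{sinc}^n(Bx/n)$ gives $\|\hat f\|_{(-B,B)}\ge B^{n-1/2}(4n)^{-n}\|f\|$. Thus for fixed $n$ the loss is only polynomial in $1/B$. This is the small-bandwidth regime studied in [9].

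## 3. The Laplace transform and its adjoint

Let $L_k(x)=\sum_j\binom kj(-x)^j/j!$ be the Laguerre polynomials. The functions $\ell_k(x)=\sqrt{2\gamma}\,e^{-\gamma x}L_k(2\gamma x)$ form an orthonormal basis of $L^2(0,\infty)$ and satisfy Laguerre's equation [12, Chapter V]:

$$D\ell_k=\gamma(2k+1)\ell_k,\qquad Du:=-(xu')'+\gamma^2xu.\tag{6}$$

We use the classical fact that the Laplace transform turns Laguerre series into power series. The map

$$y(t)=\frac1r\,\frac{t-\gamma}{t+\gamma},\qquad y'(t)=\frac{2\gamma}{r(t+\gamma)^2},$$

sends $(a,b)$ onto $I$, and $y'\ge1/K$ on $(a,b)$. So $Uh=(h\circ y)\sqrt{y'}$ is a unitary map from $L^2(I)$ to $L^2(a,b)$. It identifies the two $H^1$ spaces, with

$$(Uh)'=y'\,U(h')-\frac{Uh}{t+\gamma}.\tag{7}$$

Termwise integration and the binomial theorem give

$$\mathcal L^*\ell_k=\frac{\sqrt{2\gamma}}{t+\gamma}\Big(\frac{t-\gamma}{t+\gamma}\Big)^k=r^{k+1/2}\,U(x^k).\tag{8}$$

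**Proof of Theorem B(i).** Write $f=Uh$. Then $\|h\|=1$, and (7) gives $\|h'\|\le K(\|f'\|+\gamma^{-1})\le n$. For $j<n$, (8) gives

$$|\langle h,x^j\rangle|=r^{-j-1/2}|\langle\mathcal Lf,\ell_j\rangle|\le r^{-n}\|\mathcal Lf\|.$$

Let $p$ be the projection of $h$ from part (a) of the lemma. By part (b),

$$\|p\|^2=\langle h,p\rangle\le\frac{4^n\|p\|}{\sqrt2}\,r^{-n}\|\mathcal Lf\|.$$

Since $\|p\|\ge1/\sqrt{2n}$, we get $\|\mathcal Lf\|\ge(r/4)^n/\sqrt n\ge(r/8)^n$. $\square$

**Proof of Theorem B(ii).** Integration by parts gives

$$\int_0^R|f'|^2=R|f'(R)|^2-2\operatorname{Re}\int_0^Rxf''\,\overline{f'}.$$

As $f'\in L^2$, the boundary term tends to zero along some sequence $R\to\infty$. This gives Hardy's inequality $\|f'\|\le2\|xf''\|$. Hence $\|Df\|\le3\|xf''\|+\gamma^2\|xf\|\le\gamma n$.

Write $f=\sum_k\alpha_k\ell_k$. Two integrations by parts and (6) give $\langle Df,\ell_k\rangle=\gamma(2k+1)\alpha_k$. There are no boundary terms, because $f,f'$ are bounded and $x\ell_k,x\ell_k'$ vanish at $0$ and $\infty$. Thus $\sum_k(2k+1)^2|\alpha_k|^2\le n^2$, and so

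$$\sum_{k\ge n}|\alpha_k|^2\le\frac14,\qquad \sum_{k<n}|\alpha_k|\ge\sum_{k<n}|\alpha_k|^2\ge\frac34.\tag{9}$$

Put $G(x)=\sum_k\alpha_k\rho^kx^k$ on $I$. By (8),

$$\|\mathcal L^*f\|^2=\int_{-r}^r\Big|\sum_k\alpha_kw^k\Big|^2dw\ \ge\ \rho\,\|G\|^2 .$$

Let $q$ be the sum of the terms of $G$ with $k<2n$. Part (b) of the lemma, with $2n$ in place of $n$, and (9) give

$$\|q\|\ge\sqrt2\cdot16^{-n}\cdot\tfrac34\,\rho^{n-1}\ge\rho^{-1}(\rho/16)^n .$$

By (9) and $\rho\le1/16$,

$$\|G-q\|\le\frac{\sqrt2}{2}\,\frac{\rho^{2n}}{1-\rho}\le(\rho/16)^n .$$

Therefore $\|\mathcal L^*f\|\ge\sqrt\rho\,(\rho^{-1}-1)(\rho/16)^n\ge(\rho/16)^n$. $\square$

## 4. Sharpness: proof of Theorem C

**The examples.** For $m\ge1$ put $k=m^2$, and let $f_m$ be the polynomial

$$\frac{d^k}{dx^k}(1-x^2)^{k+m}$$

divided by its norm in $L^2(I)$. It vanishes at $\pm1$. By integration by parts, it is orthogonal to all polynomials of degree less than $m^2$. Its degree is $m^2+2m<(m+1)^2$, so the sequence $(f_m)$ is orthonormal.

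Differentiate the equation $(1-x^2)v'+2(k+m)xv=0$, satisfied by $v=(1-x^2)^{k+m}$, a total of $k+1$ times. This gives

$$(1-x^2)f_m''+2(m-1)xf_m'+\mu f_m=0,\qquad\mu=(k+1)(k+2m).$$

Put $X=\|f_m'\|^2$ and $Y=\|xf_m'\|^2$. Multiplying by $f_m$ and by $2xf_m'$ in turn and integrating by parts, we find

$$X-Y=\mu-m,\qquad(4m-1)Y-X=\mu .$$

Adding these gives $(4m-2)Y=2\mu-m$, so $Y\le\mu/m$. Hence $X\le\mu(1+1/m)=(m^2+1)(m+1)(m+2)\le(m+1)^4$, that is,

$$\|f_m'\|\le(m+1)^2.\tag{10}$$

**The Fourier transform.** For $x,\xi\in I$, the function $e^{ix\xi}$ differs by at most $1/k!$ from its Taylor polynomial in $x$ of degree $k-1$. That polynomial is orthogonal to $f_m$, so

$$\|\hat f_m\|_I\le2/k!\,.\tag{11}$$

Given $N\ge4$, choose $m=\lfloor\sqrt N\rfloor-1$. Then $\|f_m'\|\le N$ and $k=N-O(\sqrt N)$. By (11) and Stirling's formula, $\log\sigma(N)\le-N\log N+O(N)$. Theorem A with $n=\lceil N\rceil$ gives the matching lower bound.

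If $c_2>2$, this lower bound gives (1) for all large $\|f'\|$. For bounded $\|f'\|$, Theorem A and $t^{-t}\le e^{1/e}$ give (1) after decreasing $c_1$.

If $c_2<2$, take $f=f_m$ and let $m\to\infty$. By (11), the left side of (1) is at most $e^{-(2+o(1))k\log k}$. By (10), the right side is at least $c_1e^{-(c_2+o(1))k\log k}$. So (1) fails for all large $m$.

**The Laplace transform.** The functions $Uf_m$ are orthonormal, and $\|(Uf_m)'\|=O(k)$ by (7) and (10). By (8) and Parseval's identity,

$$\|\mathcal LUf_m\|^2=\sum_{j\ge k}r^{2j+1}|\langle f_m,x^j\rangle|^2\le\frac{2r^{2k}}{1-r^2}.$$

So if $c_2$ is small enough, (2) fails for all large $m$.

**The adjoint.** By (8), $\|\mathcal L^*\ell_j\|\le\sqrt2\,r^j$. The standard Laguerre recurrences [12, §5.1] read

$$\begin{aligned}
2\gamma x\ell_j&=(2j+1)\ell_j-(j+1)\ell_{j+1}-j\ell_{j-1},\\
2x\ell_j'&=(j+1)\ell_{j+1}-\ell_j-j\ell_{j-1},\\
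\ell_j'&=-\gamma\ell_j-2\gamma(\ell_0+\dots+\ell_{j-1}).
\end{aligned}$$

Thus $\|x\ell_j\|$, $\|x\ell_j'\|$ and $\|\ell_j'\|$ are $O(j)$, and by (6) so is $\|x\ell_j''\|$. So if $c_2$ is small enough, (3) fails for $f=\ell_j$ and all large $j$. $\square$
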